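\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\pt}{\mathbin{\widehat{\otimes}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathfrak{J}}

\begin{document}

\title[Finite nets and the tensor radical]{Finite nets, the tensor radical and
spectra of multiplication operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Shulman and Turovskii that the
tensor radical of a hypocompact Banach algebra is its Jacobson radical,
together with their theorems on spectra of elementary operators and on spectral
subspaces of semicompact multiplication operators. One lemma on finite nets
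replaces the Berger--Wang formula, the invariant subspace theorems and the
theory of topological radicals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the coefficients of an operator $x\mapsto\sum a_ixb_i$ do not commute,
compactness can still give control of its spectrum and its spectral subspaces.
Shulman and Turovskii developed this idea in \cite{TR2}. Their paper rests on
one structural theorem and has two principal applications. We prove all three
statements in full.

Put $L_ax=ax$ and $R_ax=xa$. An element $a$ of a normed algebra $A$ is
\textit{compact}, or \textit{of finite rank}, when $L_aR_a$ is such an operator
on $A$. The algebra is \textit{hypocompact} when $A/I$ has a non-zero compact
element for every proper closed ideal $I$. The structural theorem
\cite[Theorem 3.52]{TR2} says that \textit{for a hypocompact normed algebra $A$
with completion $\widehat A$,}
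\begin{equation}\label{main}
\mathcal R_c(A)=\mathcal R_t(A)=A\cap\Rad(\widehat A).
\end{equation}
Here $\mathcal R_c$ is the compactly quasinilpotent radical and $\mathcal R_t$
is the tensor radical (see Section \ref{ssrad}). The substance of (\ref{main})
is that precompact subsets of the Jacobson radical have joint spectral radius
zero.

The first application \cite[Theorem 5.2]{TR2} is that \textit{elementary
operators $u,v$ on a hypocompact Banach algebra satisfy}
\begin{equation}\label{incl}
\sigma(u+v)\subset\sigma(u)+\sigma(v),\qquad\sigma(uv)\subset\sigma(u)\sigma(v)
\end{equation}
\textit{if their corresponding coefficients commute modulo the radical.}

The second one \cite[Theorems 6.10 and 6.20]{TR2} extends results of
Wojty\'nski \cite{W78} and of Fong and Radjavi \cite{FR}. Let $X,Y$ be Banach
spaces. A \textit{semicompact multiplication operator} on $\B(X,Y)$ has the form
\begin{equation}\label{semi}
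Tx=\sum_ia_ixb_i,\qquad\sum_i\|a_i\|\|b_i\|<\infty,
\end{equation}
where for each $i$ one of $a_i\in\B(Y)$, $b_i\in\B(X)$ is compact. Then
\textit{every closed subspace $Z$ with $TZ=Z$ consists of nuclear operators,
and the nuclear and operator norms are equivalent on it. If the sum is finite,
$Z$ lies in every quasi-Banach operator ideal.}

The earlier proofs use strong tools. In 1984 Shulman \cite{Sh84} showed, by
means of Lomonosov's theorem \cite{Lom}, that finite subsets of a radical
algebra of compact operators have joint spectral radius zero. Turovskii's
theorem on Volterra semigroups \cite{T99} led to the Berger--Wang formula for
compact operators \cite{ST2000}. In \cite{GBWF} topological radicals were used
to carry this formula and compact quasinilpotence over to hypocompact algebras,
and (\ref{main}) is derived from that paper. The later account \cite{KST} relies
on the same results, while Morris \cite{Mor} obtains the operator formula from a
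multiplicative ergodic theorem. In \cite{TR2} nuclearity is deduced from
(\ref{main}) through quotients of tensor products, and quasi-Banach ideals
require a separate argument with chains of invariant subspaces.

We use instead the following observation. If each of $n$ operators maps the unit
ball to a set with an $\varepsilon$-net of $N$ points, then for their product
there is an $\varepsilon^n$-net that has at most $N^n$ points and spans at most
$nN$ dimensions. The first bound shows that a limit of normalized long products
is \textit{of finite rank}. The radical of a semiprime algebra has no non-zero
elements of this kind, and (\ref{main}) follows. The second bound gives both
results on spectral subspaces at once, independently of (\ref{main}).

Several ingredients are borrowed. The two bounds are forms of the
multiplicativity of entropy and Kolmogorov numbers, and Lemma \ref{net}(ii) is
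the usual passage from Kolmogorov to approximation numbers \cite{P78}. Bounding
a dimension by iterated coverings goes back to Mallet-Paret \cite{MP} and
Ma\~n\'e \cite{Mane}, and comparison of volumes was applied to spectra by Carl
and Triebel \cite{CT}. Precompactness of normalized products comes from the
leading sequences of \cite{T99,ST2000}. Our contribution to (\ref{main}) is to
combine these devices in a suitable semiprime quotient. The deduction of
(\ref{incl}) from (\ref{main}) and the series (\ref{series}) follow \cite{TR2},
and we give them with proofs. We do not treat the Berger--Wang formula itself,
nor the other topics of \cite{TR2}, such as $\mathcal R_t$ for general algebras
or chains of ideals.

\section{Preliminary results}

\subsection{Notation}

Spaces are complex, ideals are two-sided, and $A^1$ is the unitization of $A$
(equal to $A$ if $A$ is unital). Passing to an equivalent norm, we assume that
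$\|1\|=1$. The closed unit ball of $X$ is $X_\odot$. A set $F\subset X$ is an
$\varepsilon$\textit{-net} for $S$ if $S\subset F+\varepsilon X_\odot$. We write
$W_a=L_aR_a$, and $a/I$, $M/I$ for images in $A/I$. If $I$ is the closure of the
union of a chain of closed ideals $I_\alpha$, then
\begin{equation}\label{chain}
\|a/I\|=\inf_\alpha\|a/I_\alpha\|.
\end{equation}

For a bounded set $M\subset A$, let $\|M\|=\sup_{a\in M}\|a\|$, and let $M^n$ be
the set of products of $n$ elements of $M$, with $M^0=\{1\}$. The \textit{joint
spectral radius} is
\[
\rho(M)=\lim_n\|M^n\|^{1/n}=\inf_{n\geq1}\|M^n\|^{1/n}.
\]
Thus $\rho(M^m)=\rho(M)^m$, and $\rho(M)\geq1$ exactly when $\|M^n\|\geq1$ for
all $n$.

\subsection{Nets for products of operators}

\begin{lemma}\label{net}
Let $T=T_1\cdots T_n$ be a product of bounded operators on a Banach space $X$.
Suppose that each $T_iX_\odot$ has an $\varepsilon_i$-net of at most $N$ points,
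and put $\varepsilon=\varepsilon_1\cdots\varepsilon_n$. Then
\begin{itemize}
\item[(i)] $TX_\odot$ has an $\varepsilon$-net of at most $N^n$ points whose
span has dimension at most $nN$.
\item[(ii)] $T$ is the sum of $nN$ operators of rank at most one and norm at
most $\|T\|$, and of a remainder of norm at most $(1+nN)\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
If $UX_\odot\subset F+\alpha X_\odot$ and $VX_\odot\subset G+\beta X_\odot$, then
\[
UVX_\odot\subset(UG+\beta F)+\alpha\beta X_\odot.
\]
So the bounds on cardinality multiply and those on dimension add, which gives
(i). By Auerbach's lemma and the Hahn--Banach theorem, there is a projection $Q$
onto the span of the net that is a sum of at most $nN$ rank one operators of
norm one. Since $1-Q$ vanishes on the net, $T=QT+(1-Q)T$ is the decomposition
in (ii).
\end{proof}

\subsection{Compact and finite rank elements}

The next three facts are routine. Note first that quotients of a hypocompact
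algebra are hypocompact by definition.

\begin{lemma}\label{compl}
If a normed algebra $A$ is hypocompact, so is $D=(\widehat A)^1$.
\end{lemma}

\begin{proof}
Let $I$ be a proper closed ideal of $D$. If $A\subset I$ then $\dim D/I=1$.
Otherwise some $a\in A\setminus I$ is compact modulo $I\cap A$. The map
$x\mapsto(axa)/I$ is compact on $A$, hence on $D$, where $\widehat A$ has
codimension at most one. So $a/I$ is compact.
\end{proof}

\begin{lemma}\label{approx}
Let $J$ be the closed ideal generated by an element $a$ of a unital Banach
algebra. Let $u,v$ belong to a bounded set $M$, and put $\delta=3\|M\|\|M/J\|$.
If $W_a$ is compact, the distance from $L_uR_v$ to the compact operators is at
most $\delta$. If $W_a=0$, then $\|uv\|\leq\delta$.
\end{lemma}

\begin{proof}
Since $L_{bac}R_{dae}=L_bR_eW_aL_cR_d$, all operators $L_{u'}R_{v'}$ with
$u',v'\in J$ are compact in the first case and zero in the second. Now take the
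infimum over $u',v'\in J$ in
\[
\|L_uR_v-L_{u'}R_{v'}\|\leq\|u-u'\|\|v\|+(\|u\|+\|u-u'\|)\|v-v'\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{nil}
If the radical of a unital algebra $A$ contains a non-zero finite rank element
of $A$, then $W_y=0$ for some $y\neq0$.
\end{lemma}

\begin{proof}
Choose a non-zero $y\in\Rad(A)$ with $\dim yAy$ minimal. Suppose that
$0\neq z\in yAy$. Then $zAz\subset yAy$, and equality holds by minimality. Hence
$z=zbz$ for some $b$. As $1-bz$ is invertible, $z=0$, a contradiction.
\end{proof}

\section{Tensor radical of a hypocompact algebra}

\subsection{Limits of normalized products}

\begin{proposition}\label{rank}
Let $M$ be a compact subset of a unital Banach algebra $A$ with $\rho(M)\geq1$.
If $MA_\odot M$ has a finite $\frac12$-net, then the closed subalgebra generated
by $M$ contains a non-zero finite rank element of $A$.
\end{proposition}

\begin{proof}
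Let the net have $N$ points. Lemma \ref{net}(i), applied to the operators
$L_aR_b$ with $a,b\in M$, shows that
\begin{equation}\label{cover}
uA_\odot v\text{ has a $2^{-n}$-net of at most $N^n$ points for all }u,v\in M^n.
\end{equation}
Since $M^n$ is compact, $M^nA_\odot M^n$ has a finite $2^{1-n}$-net.

Put $c_n=\max_{0\leq j\leq n}\|M^j\|\geq1$. Each set $c_n^{-1}M^n$ is compact,
and it lies in $M^mA_\odot M^m$ when $n\geq2m$. So the union of these sets is
precompact. Their norms do not tend to zero: if $(c_n)$ is bounded this follows
from $\|M^n\|\geq1$, and otherwise $c_n=\|M^n\|$ infinitely often. Hence, for
$n$ in some infinite set, there are $w_n\in M^n$ with
\[
c_n^{-1}w_n\longrightarrow x\neq0.
\]

Let $W_x$ be injective on a subspace $E$ of finite dimension $d$. Since
$c_n^{-2}W_{w_n}\to W_x$ in norm and $c_n\geq1$, there is $\gamma>0$ such that
$\|w_nyw_n\|\geq\gamma\|y\|$ for all $y\in E$ and all large $n$ in our set. By
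(\ref{cover}), $E_\odot$ is then a union of at most $N^n$ sets of diameter at
most $2^{1-n}/\gamma$. Each of them lies in a ball of $E$ of that radius.
Comparing volumes in $E\cong\mathbb R^{2d}$, we get
\[
1\leq N^n(2^{1-n}/\gamma)^{2d}.
\]
Taking $n$th roots and passing to the limit gives $4^d\leq N$. So $W_x$ has
finite rank.
\end{proof}

\subsection{Joint spectral radius on the radical}

\begin{theorem}\label{jsr}
If $A$ is a hypocompact normed algebra, then $\rho(M)=0$ for every precompact
set $M\subset\Rad(\widehat A)$.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{compl} we may assume that $A$ is complete and unital.
After closing and scaling $M$, we may assume that it is compact and $\rho(M)=1$.

Consider the closed ideals $I$ with $\rho(M/I)=1$. For a chain $(I_\alpha)$ of
such ideals and a fixed $n$, the compact sets
$\{w\in M^n:\|w/I_\alpha\|\geq1\}$ are non-empty and nested, so they have a
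common point. By (\ref{chain}) and Zorn's lemma there is a maximal such ideal
$I$. Replace $A$ and $M$ by $A/I$ and $M/I$. All our assumptions persist, and
now $\rho(M/J)<1$ for every non-zero closed ideal $J$. For such $J$, therefore,
\begin{equation}\label{decay}
\|M^m\|\,\|M^m/J\|\longrightarrow0.
\end{equation}

Let $J$ be generated by a non-zero compact element. By (\ref{decay}), Lemma
\ref{approx} and compactness of $M^m$, the set $M^mA_\odot M^m$ has a finite
$\frac12$-net for some $m$. Proposition \ref{rank}, applied to $M^m$, gives a
non-zero finite rank element in $\Rad(A)$. By Lemma \ref{nil}, $W_y=0$ for some
$y\neq0$.

Now let $J$ be generated by $y$. This time (\ref{decay}) and Lemma \ref{approx}
give $\|M^{2m}\|\to0$, contrary to $\rho(M)=1$.
\end{proof}

\subsection{Coincidence of the radicals}\label{ssrad}

We recall the definitions from \cite{TR1,TR2}. An ideal is \textit{compactly
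quasinilpotent} if $\rho$ vanishes on its precompact subsets, and
$\mathcal R_c(A)$ is the largest such ideal. A countable family $M=\{a_i\}$ is
\textit{summable} if $\eta(M)=\sum\|a_i\|<\infty$. Products and unions $\sqcup$
of families are taken with multiplicities, and
$\rho_t(M)=\lim\eta(M^n)^{1/n}$. The set $\mathcal R_t(A)$ consists of the
$a\in A$ with $\rho_t(\{a\}\sqcup M)=\rho_t(M)$ for all summable $M$ in $A$.

\begin{theorem}\label{rad}
Let $A$ be a hypocompact normed algebra and $R=A\cap\Rad(\widehat A)$. Then
$\mathcal R_c(A)=\mathcal R_t(A)=R$, and the projective tensor product $R\pt B$
is radical for every normed algebra $B$.
\end{theorem}

\begin{proof}
Let $I$ be any compactly quasinilpotent ideal; by Theorem \ref{jsr}, $R$ is one.
As in \cite{TR2}, write a summable family $M=\{a_i\}$ in $I$ in the form
$a_i=\lambda_ic_i$, where $\lambda_i>0$, $\sum\lambda_i\leq1$ and $c_i\to0$. Then
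$\eta(M^n)\leq\|\{c_i\}^n\|$, so $\rho_t(M)=0$. Every element of $I\pt B$ is
$\sum a_i\otimes b_i$ with such a family $M$ and $\|b_i\|\leq1$, and its $n$th
power has norm at most $\eta(M^n)$. So $I\pt B$ is radical. For $B=\mathbb C$
this says that the closure of $I$ in $\widehat A$ is a radical ideal, whence
$I\subset R$. Thus $\mathcal R_c(A)=R$.

Let $a\in R$, and let $M$ be summable in $A$ with $\rho_t(M)<1$. The family
$N=\bigsqcup_{n\geq0}M^n$ is summable in $A^1$, and $\rho_t(aN)=0$ by the above.
Sorting words by the number of occurrences of the letter $a$, we have
\[
\sum_{n\geq0}\eta\bigl((\{a\}\sqcup M)^n\bigr)
\leq\eta(N)\sum_{k\geq0}\eta\bigl((aN)^k\bigr)<\infty.
\]
So $\rho_t(\{a\}\sqcup M)\leq1$. Scaling $a$ and $M$ together, we obtain
$a\in\mathcal R_t(A)$.

Conversely, let $a\in\mathcal R_t(A)$. Any $b\in\widehat A$ is the sum of a
summable family $M$ in $A$, and
$s\rho(ab)\leq\rho_t(\{a\}\sqcup sM)^2=s^2\rho_t(M)^2$ for all $s>0$. Hence
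$\rho(ab)=0$ for every $b$, and $a\in R$.
\end{proof}

\section{Elementary operators on hypocompact algebras}

\subsection{Tensor products and countable spectra}

Two known facts allow one to pass from spectra in a tensor product to spectra of
operators. The first is taken, with its argument, from
\cite[Theorem 3.57]{TR2}. For the second see \cite[Theorem 8.15]{TR5}; we give a
direct proof.

\begin{lemma}\label{tens}
If $A$ and $B$ are unital hypocompact Banach algebras, so is $A\pt B$.
\end{lemma}

\begin{proof}
Let $J$ be a proper closed ideal of $A\pt B$. Choose $a\notin I_1$ compact
modulo the proper closed ideal $I_1=\{x:x\otimes1\in J\}$. Then choose
$b\notin I_2$ compact modulo the proper closed ideal $I_2=\{y:a\otimes y\in J\}$.
We have $a\otimes b\notin J$ and
\[
\|(axa\otimes byb)/J\|\leq
\min\bigl\{\|axa/I_1\|\|byb\|,\ \|axa\|\|byb/I_2\|\bigr\}.
\]
So the bilinear map $(x,y)\mapsto(axa\otimes byb)/J$ sends
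$A_\odot\times B_\odot$ to a precompact set. Taking its closed convex hull, we
see that $(a\otimes b)/J$ is compact.
\end{proof}

\begin{lemma}\label{count}
Every element $a$ of a unital hypocompact Banach algebra $A$ has at most
countable spectrum.
\end{lemma}

\begin{proof}
Otherwise $\sigma(a)$ contains a non-empty perfect set $P$. By (\ref{chain})
there is a maximal closed ideal $I$ such that $\|f(a)/I\|\geq\max_P|f|$ for all
polynomials $f$. Pass to $A/I$, and let $J$ be the closed ideal generated by a
non-zero compact element. By maximality, $\|b/J\|<\max_P|f|$ for some $b=f(a)$.
After a small perturbation $f$ is non-constant.

The points of $P$ define characters of the closed unital subalgebra $B$
generated by $a$, so $\sigma_B(b)$ contains the perfect set $f(P)$. Let $r$ be
the largest modulus of an accumulation point of $\sigma_B(b)$. Then
$r>\|b/J\|$, and we can choose $s>r$ with $s\|b/J\|<r^2$. Only finitely many
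points of $\sigma_B(b)$ have modulus greater than $s$. Let $e\in B$ be the Riesz
idempotent of the remaining part, and put $c=be$.

By Lemma \ref{approx}, applied to the powers of $c$, the essential spectral
radius of $W_c$ is at most $\rho(c)\rho(c/J)\leq s\|b/J\|<r^2$. So $\sigma(W_c)$
is finite outside a closed disc about $0$ of radius less than $r^2$. The same
holds for $\sigma(W_c|_B)$, which lies in the polynomial hull of $\sigma(W_c)$.
But $W_c|_B$ is multiplication by $c^2$, and $\sigma_B(c^2)$ has an accumulation
point of modulus $r^2$. This is a contradiction.
\end{proof}

\subsection{Spectral inclusions}

Spectra of operators on $A$ are taken in $\B(A)$.

\begin{theorem}\label{comput}
Let $A$ be a hypocompact Banach algebra, and let $u=\sum_iL_{a_i}R_{b_i}$ and
$v=\sum_jL_{c_j}R_{d_j}$ be finite sums with coefficients in $A^1$. If all
$[a_i,c_j]$ and $[b_i,d_j]$ lie in $\Rad(A)$, then $(\ref{incl})$ holds.
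\end{theorem}

\begin{proof}
Let $C=A^1\pt(A^1)^{\mathrm{op}}$. Let $D\subset\B(A)$ be its image under
$a\otimes b\mapsto L_aR_b$, with the quotient norm. By Theorem \ref{rad}, the
images of $\Rad(A)\pt(A^1)^{\mathrm{op}}$ and $A^1\pt\Rad(A)^{\mathrm{op}}$ in
$D$ are ideals of quasinilpotent elements, so they lie in $\Rad(D)$. The identity
\[
[L_aR_b,L_cR_d]=L_{[a,c]}R_{db}+L_{ca}R_{[d,b]}
\]
shows that $u$ and $v$ commute modulo $\Rad(D)$. Factoring out the radical does
not change spectra, so (\ref{incl}) holds for spectra in $D$.

It remains to see that $\sigma_D(w)\subset\sigma(w)$ for $w\in D$, the reverse
inclusion being obvious. By Lemmas \ref{compl}, \ref{tens} and \ref{count}, the
compact set $\sigma_D(w)$ is countable, so its isolated points are dense in it.
Let $\lambda$ be one of them and $e\neq0$ its Riesz idempotent. Then
$(w-\lambda)e$ is quasinilpotent in $D$, hence in $\B(A)$. If $w-\lambda$ were
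invertible in $\B(A)$, then $e$ would be quasinilpotent too. So
$\lambda\in\sigma(w)$.
\end{proof}

\begin{corollary}
Let $A$ be a hypocompact Banach algebra in which all $L_a-R_a$ are
quasinilpotent. Then $\sigma(\sum L_{a_k}R_{b_k})\subset\sigma(\sum a_kb_k)$ for
all finite sums with coefficients in $A^1$.
\end{corollary}

\begin{proof}
Any Banach algebra in which all $L_a-R_a$ are quasinilpotent is commutative
modulo the radical \cite[Proposition 5.21]{ST2005}. Put $c=\sum a_kb_k$, write
the operator as $L_c+\sum L_{a_k}(R_{b_k}-L_{b_k})$, and apply (\ref{incl}).
\end{proof}

\section{Spectral subspaces of semicompact multiplication operators}

Of the preceding results, this section uses only Lemma \ref{net}.

\subsection{Approximation of powers}

Let $0<p\leq1$, and let $\J$ be a $p$-\textit{Banach operator ideal}. Thus
$\J(X,Y)$ is complete in a quasinorm that majorizes the operator norm, equals it
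on operators of rank one, and satisfies
\[
\|x+y\|_\J^p\leq\|x\|_\J^p+\|y\|_\J^p,\qquad\|axb\|_\J\leq\|a\|\|x\|_\J\|b\|.
\]
The nuclear operators form such an ideal with $p=1$. Every quasi-Banach operator
ideal is $p$-Banach for some $p$ in an equivalent quasinorm
\cite[Theorem 6.2.5]{P78}. We consider a semicompact multiplication operator
$T$ as in (\ref{semi}) for which
\begin{equation}\label{psum}
\sum_i\|a_i\|^p\|b_i\|^p<\infty.
\end{equation}

\begin{lemma}\label{power}
For every $\delta>0$ there are $m\geq1$ and a decomposition $T^m=S+P$ such that
$S$ maps $\B(X,Y)$ boundedly into $\J(X,Y)$, while $P$ acts with norm at most
$\delta^m$ on each of these two spaces.
\end{lemma}

\begin{proof}
Rescale the coefficients so that $T=\sum\lambda_iL_{a_i}R_{b_i}$, where
$\lambda_i>0$, $\Lambda=(\sum\lambda_i^p)^{1/p}<\infty$, and the norms
$\|a_i\|,\|b_i\|$ are at most one and tend to zero if the sum is infinite. Fix
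$\varepsilon\in(0,1)$ with $\Lambda\varepsilon<\delta$. There is $N\geq1$ such
that every compact coefficient maps the unit ball to a set with an
$\varepsilon^2$-net of at most $N$ points, because $\{0\}$ serves for all but
finitely many of them. For the other coefficients we use the $1$-net $\{0\}$.

Expand $T^m=\sum_w\lambda_wL_{a_w}R_{b_w}$ over $w=(i_1,\dots,i_m)$, where
\[
\lambda_w=\lambda_{i_1}\cdots\lambda_{i_m},\qquad
a_w=a_{i_1}\cdots a_{i_m},\qquad b_w=b_{i_m}\cdots b_{i_1}.
\]
One of $a_w,b_w$ has at least $m/2$ compact factors. By Lemma \ref{net}(ii), it
is a sum of $mN$ contractions of rank at most one and a remainder of norm at
most $(1+mN)\varepsilon^m$. Collect the terms with the contractions in $S$ and
those with the remainders in $P$. Since $\sum_w\lambda_w^p=\Lambda^{mp}$,
\[
\|Sx\|_\J\leq(mN)^{1/p}\Lambda^m\|x\|,\qquad
\|Px\|_\J\leq(1+mN)(\Lambda\varepsilon)^m\|x\|_\J.
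\]
The second estimate also holds with the operator norm on both sides. Take $m$
so large that $(1+mN)(\Lambda\varepsilon)^m\leq\delta^m$.
\end{proof}

\subsection{Subspaces on which the operator is surjective}

\begin{theorem}\label{space}
Let $T$ be a semicompact multiplication operator satisfying $(\ref{psum})$, and
let $Z$ be a closed subspace of $\B(X,Y)$ with $TZ=Z$. Then $Z\subset\J(X,Y)$
for every $p$-Banach operator ideal $\J$, and $\|\cdot\|_\J$ is equivalent to
the operator norm on $Z$.
\end{theorem}

\begin{proof}
By the open mapping theorem there is $t>0$ such that each $z\in Z$ has a
preimage in $Z$ of norm at most $t\|z\|$. Take $m,S,P$ from Lemma \ref{power}
with $\delta=1/(2t)$, and let $s$ be the norm of $S:\B(X,Y)\to\J(X,Y)$. Given
$z_0\in Z$, choose $z_k\in Z$ with $T^mz_{k+1}=z_k$ and
$\|z_k\|\leq t^{mk}\|z_0\|$. Iterating $z_k=Sz_{k+1}+Pz_{k+1}$ gives
\begin{equation}\label{series}
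z_0=\sum_{k=0}^{n-1}P^kSz_{k+1}+P^nz_n.
\end{equation}
Here $\|P^nz_n\|\leq2^{-n}\|z_0\|$ and
$\|P^kSz_{k+1}\|_\J\leq2^{-k}st^m\|z_0\|$. So the series converges in
$\J(X,Y)$, its sum is $z_0$, and
$\|z_0\|_\J\leq(1-2^{-p})^{-1/p}st^m\|z_0\|$.
\end{proof}

\begin{corollary}
Let $T$ be a semicompact multiplication operator on $\B(X,Y)$, and let $Z$ be a
closed subspace with $TZ=Z$. Then
\begin{itemize}
\item[(i)] $Z$ consists of nuclear operators, and the nuclear and operator norms
are equivalent on $Z$.
\item[(ii)] If the sum in $(\ref{semi})$ is finite, then $Z\subset\J(X,Y)$ for
every quasi-Banach operator ideal $\J$.
\end{itemize}
This applies to $\ker(T-\lambda)$ for $\lambda\neq0$, and to the spectral
subspace of any clopen part of $\sigma(T)$ that omits $0$.
\end{corollary}

\begin{proof}
Condition (\ref{psum}) always holds for $p=1$, and it holds for all $p$ when the
sum is finite. On the subspaces mentioned last, $T$ is invertible.
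\end{proof}

\end{document}
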